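\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Sym}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the order of the solution of a skew brace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every skew brace carries a canonical set-theoretical solution of the
Yang--Baxter equation. Smoktunowicz and Vendramin proved that, for a finite
skew brace with nontrivial additive group $G$, this solution has order
$2\exp(G/Z(G))$. We derive their theorem from the definitions in a few lines.
After a change of coordinates, the solution visibly has a cycle of length two
and its square is a disjoint union of inner automorphisms of $G$.
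\end{abstract}

\maketitle

\section*{Introduction}

The set-theoretical Yang--Baxter equation, proposed for study by
Drinfeld~\cite{Dr}, asks for the permutations $r$ of a set $X\times X$ that
satisfy
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
The theory of solutions with $r^2=\id$ began in~\cite{ESS,GIV} and led Rump to
the notion of a brace~\cite{Ru}. Lu, Yan and Zhu~\cite{LYZ} and
Soloviev~\cite{So} removed the condition $r^2=\id$. The corresponding algebraic
objects are the skew braces of Guarnieri and Vendramin~\cite{GV}.

Each skew brace $(A,\cdot,\circ)$ determines a solution $r_A$. Smoktunowicz and
Vendramin~\cite[Theorem 3.13]{SV} found its order: if the group $G=(A,\cdot)$
is finite and nontrivial, then $r_A$ has order $2\exp(G/Z(G))$.

We know of two proofs in the literature. The original one establishes closed
formulas for $r_A^{2n}$ and $r_A^{2n+1}$ by induction~\cite[Lemma 3.12]{SV},
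extracts from each a criterion for that power to be trivial, and then examines
the two criteria. The second is due to Albano and
Stefanelli~\cite[Corollary 1.20]{AS}. It replaces $r_A$ by its derived solution
$(x,y)\mapsto(y,y^{-1}xy)$, to which $r_A$ is conjugate
\cite[Proposition 3.7]{GV}, and applies a general theorem on racks. That
theorem again rests on inductive formulas and separate criteria for even and
odd powers \cite[Lemma 1.17, Proposition 1.18 and Theorem 1.19]{AS}.

The proof given here computes only the square. In the coordinates $a$ and
$c=a\circ b$, the solution fixes $c$ and acts on $a$ by
\[
a\longmapsto a^{-1}c\longmapsto c^{-1}ac .
\]
Thus $r_A^2$ has order $\exp(G/Z(G))$, and the cycle $1\mapsto c\mapsto 1$
supplies the factor two. The formulas for general powers, the induction, the
two criteria and the derived solution are all dispensed with, and no result
about skew braces is invoked.

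The ingredients have appeared before. The invariance of $a\circ b$ and the
cycle of length two are among the axioms of a braiding operator
in~\cite{LYZ}; see \cite[Remark 3.2]{GV}. The proof in~\cite{SV} also uses this
invariance, and both earlier proofs exclude odd orders by substituting the
neutral element. The closest earlier computation is De
Commer's~\cite[Example 7.6]{DC}, where the two steps displayed above occur in a
study of the reflection equation. Our contribution is to observe that these two
steps can replace the whole analysis of powers.

Section~\ref{preliminaries} contains the definitions. In Section~\ref{order} we
prove the theorem, and we note that the same argument gives the order on each
set $\{(a,b):a\circ b=c\}$ and covers infinite skew braces.

\subsection*{Notations and conventions}
The center of a group $G$ is $Z(G)$. The exponent $\exp(G)$ is the least common
multiple of the orders of the elements of $G$. Results of \cite{AS,DC,GV,SV}
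are numbered as in the arXiv versions.

\section{Preliminaries}
\label{preliminaries}

The following two definitions come from~\cite{GV}.

\begin{defn}
A \emph{skew brace} is a set $A$ with two group laws, $(a,b)\mapsto ab$ and
$(a,b)\mapsto a\circ b$, related by
\begin{equation}
\label{eq:brace}
a\circ(bc)=(a\circ b)a^{-1}(a\circ c),\qquad a,b,c\in A.
\end{equation}
One calls $(A,\cdot)$ the \emph{additive group} of $A$. The symbols $1$ and
$a^{-1}$ refer to this group, while $\overline{a}$ is the inverse of $a$ in
$(A,\circ)$.
\end{defn}

\begin{defn}
The \emph{canonical solution} of a skew brace $A$ is the map
$r_A\colon A\times A\to A\times A$ given by
\[
r_A(a,b)=\bigl(\lambda_a(b),\,\overline{\lambda_a(b)}\circ a\circ b\bigr),
\qquad \lambda_a(b)=a^{-1}(a\circ b).
\]
In other words, $r_A(a,b)$ is the unique pair $(u,v)$ with
\begin{equation}
\label{eq:r}
au=a\circ b=u\circ v.
\end{equation}
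\end{defn}

\begin{rem}
In \cite{GV,SV} the second coordinate is also written as
$v=\lambda_u^{-1}(c^{-1}ac)$, where $c=a\circ b$ and $u=a^{-1}c$. This defines
the same map, because then $u\circ v=u\lambda_u(v)=(a^{-1}c)(c^{-1}ac)=c$.
\end{rem}

\section{The order of the canonical solution}
\label{order}

\begin{thm}[Smoktunowicz--Vendramin]
\label{thm:order}
If $A$ is a finite skew brace with additive group $G\ne1$, then $r_A$ is a
permutation of order $2\exp(G/Z(G))$.
\end{thm}

\begin{proof}
By~\eqref{eq:r}, the bijection $(a,b)\mapsto(a,a\circ b)$ of $A\times A$
conjugates $r_A$ to the permutation
\[
s(a,c)=(a^{-1}c,\,c),\qquad\text{and}\qquad s^2(a,c)=(c^{-1}ac,\,c).
\]
For $c\ne1$ the map $s$ interchanges $(1,c)$ and $(c,c)$. Hence the order of
$s$ is even, so it is twice the order of $s^2$. On each set $A\times\{c\}$ the
map $s^2$ is conjugation by $c$, whose order is that of $cZ(G)$ in $G/Z(G)$.
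The order of $s^2$ is the least common multiple of these orders, which is
$\exp(G/Z(G))$.
\end{proof}

Since the argument treats one $c$ at a time, it gives a finer statement.

\begin{cor}
\label{cor:fibres}
Let $A$ be a possibly infinite skew brace with additive group $G\ne1$. For
$c\in A$ put $X_c=\{(a,b):a\circ b=c\}$, and let $n_c\leq\infty$ be the order
of $cZ(G)$ in $G/Z(G)$.
\begin{enumerate}
\item The map $r_A$ restricts to a permutation of $X_c$. Its order is $2n_c$ if
$c\ne1$, and at most two if $c=1$.
\item The order of $r_A$ is finite if and only if $G/Z(G)$ has finite exponent,
and it then equals $2\exp(G/Z(G))$.
\end{enumerate}
\end{cor}

\begin{proof}
The bijection used above sends $X_c$ onto $A\times\{c\}$. On this set $s$ is a
permutation whose square has order $n_c$, and which has a cycle of length two
if $c\ne1$. This gives (1), and (2) follows by taking the least common multiple
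over all $c$.
\end{proof}

Part (2) should be compared with \cite[Corollary 1.20]{AS}, which also treats
infinite groups.

\begin{exa}
Suppose that the additive group of $A$ is the symmetric group $\Sym_3$. The
order of $r_A$ on $X_c$ is two, four or six according as $c$ is the identity, a
transposition or a $3$-cycle. So $r_A$ has order twelve, as in
\cite[Examples 3.7 and 3.8]{SV}, although it has no cycle of length twelve.
\end{exa}

\begin{rem}
Neither~\eqref{eq:brace} nor the Yang--Baxter equation was used.
Theorem~\ref{thm:order} and Corollary~\ref{cor:fibres} remain true, with the
same proofs, for the map defined by~\eqref{eq:r} when $\circ$ is any binary
operation on the group $G$ such that every map $b\mapsto a\circ b$ is
bijective.
\end{rem}

\end{document}
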